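\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\bC}{{\mathbf C}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\acd}{\operatorname{acd}}
\newcommand{\sol}{\operatorname{sol}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\numberwithin{equation}{section}

\begin{document}

\title[Average character degree]{The average character degree and the solvable radical: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Moret\'o bounds the order of a finite group $G$ with trivial
solvable radical in terms of its average character degree $\acd(G)$. We give a
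short proof that needs no cohomology, no extension of characters and no
classification of finite simple groups. The same argument bounds the index of
the solvable radical of every finite group in terms of $\acd(G)$.
\end{abstract}

\maketitle

\section{Introduction}

R. Guralnick and G. Robinson \cite{gr} showed that a finite group whose
conjugacy classes are small on average is close to being solvable: the index of
the solvable radical $\sol(G)$ is bounded in terms of the average class size.
This qualitative statement does not need the classification of finite simple
groups (CFSG). In this note we prove its counterpart for character degrees, also
without the CFSG. Groups are finite throughout, and we use the notation of
\cite{isa}.

Let $k(G)=|\Irr(G)|$ and put
$$
T(G)=\sum_{\chi\in\Irr(G)}\chi(1),\qquad \acd(G)=\frac{T(G)}{k(G)}.
$$
Small values of the average character degree $\acd(G)$ were studied in
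\cite{mt, ilm, mn}. For example, $G$ is solvable when $\acd(G)<16/5$, by
\cite{mn}. For arbitrary values, A. Moret\'o obtained the following result, which
is Theorem A of \cite{mor}.

\begin{thmA}
There is a function $f$ such that $|G|\leq f(c)$ for every finite group $G$ with
$\sol(G)=1$ and $\acd(G)\leq c$.
\end{thmA}

The proof in \cite{mor} starts from the fact, which rests on the CFSG, that every
nonabelian simple group has a nonprincipal irreducible character that extends to
its automorphism group. These characters are used to pair off irreducible
characters of the socle of $G$. A cohomological criterion and a count of special
classes then show that the two members of a pair lie under equally many
irreducible characters of $G$. At the end of Section 2 of \cite{mor}, Moret\'o
asks for a classification-free proof.

We keep from \cite{mor} the reduction to the socle and the use of Jordan's
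theorem on linear groups. The rest of that argument becomes unnecessary once we
add up degrees instead of counting characters. By Jordan's theorem, a character
of small degree is trivial on a normal subgroup $M$ that has small index in the
socle. By the Frattini argument and Frobenius reciprocity, $T(G/M)$ is only a
tiny fraction of $T(G)$ when $M$ is large. So, if the socle is large, the number
of characters of small degree is negligible compared with $T(G)$, and $\acd(G)$
is large.

A further advantage of $T(G)$ is that it cannot increase on passing to a
quotient. For $\acd(G)$ this is not clear (see Question 5.1 of \cite{mor}), and
for that reason the next statement was left open in \cite{mor}. It costs us only
a few more lines.

\begin{thmB}
There is a function $f$ such that $|G:\sol(G)|\leq f(c)$ for every finite group
$G$ with $\acd(G)\leq c$.
\end{thmB}

Earlier comparisons of $T(G)$ with the degree sums of subgroups and quotients can
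be found in \cite{bm, mt, bhks}. In particular, our Lemma \ref{sum} refines the
familiar argument that gives $T(H)\leq T(G)$ for $H\leq G$, and it takes the
place of the extendible characters used in \cite{mt} and \cite{mor}.

\section{Proof of Theorem A}

Apart from basic character theory, the only result that we quote is Jordan's
theorem (Theorem 14.12 of \cite{isa}): for every real $x\geq1$ there is an
integer $J(x)$ such that each finite subgroup of $\GL_d(\CC)$ with $d\leq x$ has
an abelian normal subgroup of index at most $J(x)$.

Let $S$ be a nonabelian simple group. Among all its Sylow subgroups, for all
primes, let $P$ be one of largest order. We call $P$ a \emph{largest Sylow
subgroup} of $S$; it is unique up to conjugacy. Put $L=\bN_S(P)$, so that
$1<L<S$, and define
$$
\rho(S)=\max_{\theta}\frac{\theta(1)}{[\theta_L,1_L]},
$$
where $\theta$ runs over the irreducible constituents of $(1_L)^S$. Clearly
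$\rho(S)\leq|S|$. For a direct product $M=S_1\times\cdots\times S_n$ of
nonabelian simple groups we set $\rho(M)=\rho(S_1)\cdots\rho(S_n)$, and we agree
that $\rho(1)=1$.

\begin{lem}
\label{sum}
Let $M\trianglelefteq G$ be a direct product of nonabelian simple groups. Then
$T(G)\geq\rho(M)\,T(G/M)$.
\end{lem}

\begin{proof}
Write $M=S_1\times\cdots\times S_n$. Let $P_i$ be a largest Sylow subgroup of
$S_i$, and let $\theta_i\in\Irr(S_i)$ attain the maximum that defines
$\rho(S_i)$. Put
$$
P=P_1\times\cdots\times P_n,\quad \theta=\theta_1\times\cdots\times\theta_n,
\quad L=\bN_M(P),\quad H=\bN_G(P).
$$
As $L$ is the product of the groups $\bN_{S_i}(P_i)$, we have $[\theta_L,1_L]>0$
and $\theta(1)/[\theta_L,1_L]=\rho(M)$. Since $G$ permutes the $S_i$, every
$G$-conjugate of $P$ is a product of largest Sylow subgroups of the $S_i$, and so
is $M$-conjugate to $P$. The Frattini argument gives $G=MH$. Thus
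$L=M\cap H\trianglelefteq H$ and $H/L\cong G/M$.

Let $\Theta$ be the sum of the distinct irreducible characters of $G$ that lie
over $\theta$. If $\psi\in\Irr(H/L)$, then
$(\psi^G)_M=(\psi_L)^M=\psi(1)(1_L)^M$ contains $\theta$. Hence $\psi^G$ and
$\Theta$ have a common constituent, that is, $\psi$ is a constituent of
$\Theta_H$. This holds for every $\psi\in\Irr(H/L)$, so
$$
[\Theta_L,1_L]\geq T(H/L)=T(G/M).
$$
On the other hand, by Clifford's theorem and $G=MH$, the character $\Theta_M$ is
a sum of $H$-conjugates of $\theta$. Since $H$ normalizes $L$, they all contain
$1_L$ with the same multiplicity. Therefore
$T(G)\geq\Theta(1)=\rho(M)[\Theta_L,1_L]\geq\rho(M)\,T(G/M)$.
\end{proof}

It remains to see that $\rho$ is large for large groups. The set $B$ in the next
proof is modeled on the one in P. M. Neumann's theorem on the commuting
probability (see \cite{neu} and Section 2 of \cite{ebe}), and Step 3 is a standard
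connectivity argument from permutation group theory. The number
$\sum\theta(1)^2$ estimated in Step 1 is the dimension of the span of the
permutation matrices of $S$ on the cosets of $L$, which is studied in \cite{gp}.
No result of these papers is needed.

\begin{lem}
\label{rho}
Let $S$ be a nonabelian simple group and let $r=\lceil2\rho(S)\rceil$. Then
$\rho(S)\geq3/2$ and $|S|\leq(r^r)!$.
\end{lem}

\begin{proof}
Let $P$ and $L$ be as in the definition of $\rho=\rho(S)$, and put $d=|S:L|$.
Write $(1_L)^S=\sum m_\theta\theta$, where all sums are over the distinct
irreducible constituents $\theta$ of $(1_L)^S$. From
$\theta(1)\leq\rho\, m_\theta$ and $\sum m_\theta\theta(1)=d$ we get
\begin{equation}
\label{two}
\sum\theta(1)^2\leq\rho d\qquad\text{and}\qquad\sum m_\theta^2\geq d/\rho.
\end{equation}

{\bf Step 1:} \emph{If $L=D_0>D_1>\cdots>D_t$, where $D_i=D_{i-1}\cap L_i$ for
some conjugates $L_i$ of $L$, then $\rho\geq1+t/2$.}

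For $X\leq S$, let $U(X)=\{a\in\CC S: ax=a\text{ for all }x\in X\}$. This left
ideal has dimension $|S:X|$ and affords $(1_X)^S$. Put $L_0=L$. For $i\geq1$, the
sum $U(L_0)+\cdots+U(L_{i-1})$ is contained in $U(D_{i-1})$, and
$$
U(D_{i-1})\cap U(L_i)=U(\langle D_{i-1},L_i\rangle)
$$
has dimension at most $d/2$, because $D_{i-1}\not\leq L_i$. So adding $U(L_i)$
raises the dimension by at least $d/2$, and $U(L_0)+\cdots+U(L_t)$ has dimension
at least $d+td/2$. But every $U(L_i)$ affords $(1_L)^S$, and hence lies in the sum
of the simple components of $\CC S$ that belong to the characters $\theta$. That
sum has dimension $\sum\theta(1)^2\leq\rho d$, and Step 1 follows.

Since $L$ is not normal in $S$, we can take $t=1$. This gives $\rho\geq3/2$.

{\bf Step 2:} \emph{We may assume that $B=\{g\in S:|L:L\cap L^g|\leq r\}$
generates $S$.}

There are $\sum m_\theta^2$ double cosets $LgL$ in $S$, and this number is at
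least $2d/r$ by \eqref{two}. The double coset $LgL$ is a union of $|L:L\cap L^g|$
of the $d$ right cosets of $L$, so at most $d/r$ double cosets lie outside $B$.
At least $d/r$ therefore lie inside $B$, and $|B|\geq|L|d/r=|S|/r$. If
$\langle B\rangle<S$, then the simple group $S$ has a proper subgroup of index at
most $r$. In that case $|S|\leq r!$ and we are done.

{\bf Step 3:} \emph{We have $|L|\leq r^r$.}

Let $1<D\leq L$. The set $\{g\in S:D\leq L^g\}$ contains $1$, and it is not all
of $S$ because $L$ has trivial core. By Step 2, it is not closed under left
multiplication by $B$. So there are $g\in S$ and $b\in B$ with $D\leq L^g$ and
$D\not\leq L^{bg}$, whence
$$
1<|D:D\cap L^{bg}|\leq|L^g:L^g\cap L^{bg}|=|L:L\cap L^b|\leq r.
$$
Starting with $D=L$ and repeating, we obtain a chain as in Step 1 with $D_t=1$
and all indices $|D_{i-1}:D_i|$ at most $r$. By Step 1, $t<2\rho\leq r$, so
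$|L|\leq r^r$.

Finally, $|S|$ is a product of distinct prime powers, none of which exceeds
$|P|$. Hence $|S|\leq|P|!\leq(r^r)!$.
\end{proof}

We can now prove Theorem A, which we restate.

\begin{thm}
\label{main}
If $\sol(G)=1$ and $\acd(G)\leq c$, then $|G|$ is bounded in terms of $c$.
\end{thm}

\begin{proof}
The socle of $G$ is a direct product $F=S_1\times\cdots\times S_n$ of nonabelian
simple groups, and $\bC_G(F)=1$. Thus $G$ embeds in $\Aut(F)$, and it is enough
to bound $|F|$. Put $J=J(2c)$.

At least $k(G)/2$ characters $\chi\in\Irr(G)$ satisfy $\chi(1)\leq2c$. For such a
character, the normal subgroup $M=F\cap\Ker\chi$ of $G$ is the product of some of
the $S_i$. The quotient $F/M$ has a faithful representation of degree at most
$2c$ and no nontrivial abelian normal subgroup, so $|F:M|\leq J$ by Jordan's
theorem. In particular, $M$ omits at most $J$ of the $S_i$, which leaves at most
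$(n+1)^J$ possibilities for $M$. Also $\rho(F)/\rho(M)\leq|F:M|\leq J$. By Lemma
\ref{sum}, the number of characters $\chi$ that give any one $M$ is at most
\begin{equation}
\label{count}
k(G/M)\leq T(G/M)\leq\frac{T(G)}{\rho(M)}\leq\frac{J\,T(G)}{\rho(F)}.
\end{equation}
Hence $k(G)/2\leq(n+1)^JJ\,T(G)/\rho(F)$. Together with Lemma \ref{rho}, this
yields
$$
(3/2)^n\leq\rho(F)\leq2cJ(n+1)^J.
$$
Comparing the two ends, we see that $n$ is bounded in terms of $c$. Then so is
$\rho(F)$, and therefore so is each $\rho(S_i)$. By Lemma \ref{rho}, each $|S_i|$
is bounded in terms of $c$, and the proof is complete.
\end{proof}

\section{Bounding the index of the solvable radical}

To prove Theorem B, we only have to adjust the choice of $M$ and the estimate
\eqref{count}.

\begin{thm}
If $\acd(G)\leq c$, then $|G:\sol(G)|$ is bounded in terms of $c$.
\end{thm}

\begin{proof}
Let $R=\sol(G)$, let $F/R=S_1\times\cdots\times S_n$ be the socle of $G/R$, and
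put $J=J(2c)$. Again, it is enough to bound $|F/R|$.

Given $\chi\in\Irr(G)$ with $\chi(1)\leq2c$, put $K=F\cap\Ker\chi$ and $M=RK$.
Then $M/R$ is the product of some of the $S_i$. The group $F/M$ is a quotient of
the linear group $F/K$ and has no nontrivial abelian normal subgroup, so
$|F:M|\leq J$. As before, there are at most $(n+1)^J$ possibilities for $M$.

Let $N\trianglelefteq G$ be the last term of the derived series of $M$. Since
$M/K$ is solvable, $N\leq\Ker\chi$. Since $M/R$ is perfect, $M=NR$, so
$N/(N\cap R)\cong M/R$. Applying Lemma \ref{sum} in $G/(N\cap R)$, we find that
the number of characters $\chi$ that give any one $M$ is at most
$$
k(G/N)\leq T(G/N)\leq\frac{T(G/(N\cap R))}{\rho(M/R)}
\leq\frac{J\,T(G)}{\rho(F/R)}.
$$
It follows that $(3/2)^n\leq\rho(F/R)\leq2cJ(n+1)^J$, and we finish as in Theorem
\ref{main}.
\end{proof}

\section{Further remarks and questions}

A reader who is willing to use the CFSG can skip both lemmas of Section 2. For
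each nonabelian simple group $S$, choose a nonprincipal $\sigma\in\Irr(S)$ that
extends to $\Aut(S)$, and redefine $\rho(S)=\sigma(1)\geq2$. Such a character
exists by \cite{bclp}. By Lemma 5 of that paper, if $N\cong S^u$ is a minimal
normal subgroup of $G$, then $\sigma\times\cdots\times\sigma$ extends to $G$.
Gallagher's theorem (Corollary 6.17 of \cite{isa}) then gives
$T(G)\geq\rho(N)\,T(G/N)$, and Lemma \ref{sum} follows by induction on $|M|$.
Jordan's theorem bounds $|S|$ in terms of $\sigma(1)$, which replaces Lemma
\ref{rho}. The proofs of Theorems A and B go through unchanged.

The ratio $T(G)/T(G/M)$ need not grow with $|M|$ when $M$ is abelian. If $G$ is
the Frobenius group of order $p(p-1)$ and $M$ is its kernel, then
$T(G)=2\,T(G/M)$ for every odd prime $p$. These are the groups used in \cite{mor}
to show that $\acd(G)$ does not bound the index of the Fitting subgroup.

We have made no attempt to optimize the function $f$. For groups with trivial
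solvable radical, the argument in \cite{mor} gives a better one, and our bounds
are very far from the inequality $|G:\sol(G)|\leq\acd(G)^4$ proposed in Question
5.2 of that paper. One source of loss is Lemma \ref{rho}.

\begin{que}
Is there a classification-free proof that $\rho(S)\geq|\bN_S(P)|^{\varepsilon}$
for some absolute constant $\varepsilon>0$, where $P$ is a largest Sylow subgroup
of the nonabelian simple group $S$ and $\rho(S)$ is as in Section 2?
\end{que}

\end{document}
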